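\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array,longtable}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\x}[3]{\mbox{$(#1)\,\mathbf{#2}_{#3}$}\hspace{.9em}}

\begin{document}
\title[Calabi--Yau 3-folds of large degree]
{Smoothings along abelian surfaces and Calabi--Yau 3-folds of large degree with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14D06, 14K22}

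\begin{abstract}
We construct Calabi--Yau 3-folds by smoothing two blown-up del Pezzo bundles that meet along an abelian surface with complex multiplication. This gives more than 200 homotopy types of simply connected projective Calabi--Yau 3-folds with Picard number one. The degree of the ample generator reaches 4715.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In this paper a \emph{Calabi--Yau 3-fold} is a smooth complex projective 3-fold $X$ with $K_X=0$ and $h^1(\OO_X)=h^2(\OO_X)=0$. If $\Pic(X)=\Z H$ with $H$ ample, we call $H^3$ the \emph{degree} of $X$. Such a 3-fold has no nontrivial contraction, so it is an end point of the web of extremal transitions (\cite{Gr}). Two basic questions are how many of them there are and how large their degree can be. A bound for the Hodge numbers of Calabi--Yau 3-folds was recently obtained by K.~Xu (\cite{Xu}), but no bound for the degree is known.

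Examples have come in small batches. C.~van Enckevort and D.~van Straten collected those known at the time and predicted others from differential equations (\cite{EnSt}). N.-H.~Lee found 18 as double coverings of Takagi's $\Q$-Fano 3-folds, with degrees up to 30 (\cite{Le1}). More were obtained from Pfaffians (\cite{To}, \cite{Kan}) and by smoothing singular varieties (\cite{KaKa}, \cite{Pri}). The largest batch we know is that of V.~Batyrev and M.~Kreuzer, whose search through all reflexive 4-polytopes gave 68 topological types (\cite{BaKr}). We know of no earlier example of degree greater than a few hundred. We prove the following.

\begin{theorem}\label{main}
There are at least $202$ homotopy types of simply connected Calabi--Yau 3-folds with Picard number one. Among them are 3-folds of degrees $1173$, $1233$, $1963$, $3681$ and $4715$.
\end{theorem}

These come from a general construction (Theorem \ref{smooth}) with closed formulas for the invariants (Theorem \ref{inv}). Most of them cannot be double coverings of the kind studied in \cite{Le1} (Proposition \ref{nocover}). We do not decide whether the degree is bounded.

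Our 3-folds are smoothings of normal crossing varieties with two components. This method is due to Y.~Kawamata and Y.~Namikawa (\cite{KaNa}) and was developed by A.~Tyurin (\cite{Ty}) and by Lee (\cite{Le2}), whose way of computing invariants we follow. Its main difficulty is to have projectivity and d-semistability together (see \cite{Le3}, \S5). Gluing the components in an unusual way, as K.~Hashimoto and T.~Sano did (\cite{HaSa}), tends to destroy projectivity.

We glue along an abelian surface of Picard number four instead of a $K3$ surface. The Picard lattices of the components are placed so that exactly one divisor class survives on the smoothing. This class is the solution of a linear system, and so its degree can be large. A similar matching of lattices appears in the construction of $G_2$-manifolds (\cite{CHNP}). An abelian surface has no negative curves, so projectivity comes down to the signs of a few coefficients.

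Let us fix a notation. Let $D=E_1\times E_2$ be a product of elliptic curves and let $F_1,F_2$ be the classes of the two factors. Then
$$\NS(D)=\Z F_1\oplus\Z F_2\oplus\Hom(E_1,E_2).$$
We write its elements as triples $(x,y,z)$. The intersection form is given by
\begin{equation}\label{form}
(x,y,z)^2=2(xy-\deg z).
\end{equation}

Here is a first example. Let $\zeta=e^{\pi i/3}$ and $E_1=E_2=\C/\Z[\zeta]$. Line bundles of classes $(0,3,1)$ and $(3,0,\zeta)$ embed $D$ as an anticanonical divisor in two $\PP^2$-bundles over elliptic curves. Blow up the first along a curve of class $(5,5,4-\zeta)$ and the second along a curve of class $(5,5,4\zeta-1)$, and glue them along $D$. For suitable translates of the curves, the union smooths to a Calabi--Yau 3-fold with Picard number one and
$$(H^3,\ H\cdot c_2(X),\ e(X))=(177,\ 126,\ -48).$$

\section{Existence of Calabi--Yau smoothing}

\begin{defi}
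A \emph{cap of degree $d$} for an abelian surface $D$ is a smooth projective 3-fold $Y\supset D$ such that:
\begin{enumerate}
\item $D\in|-K_Y|$, $D^3=0$ and $b_2(Y)=2$;
\item there is a smooth morphism $\pi:Y\to B$ onto an elliptic curve whose fibers are del Pezzo surfaces of degree $d$.
\end{enumerate}
\end{defi}

Let $f$ be the class of a fiber of $\pi$, and put $F=f|_D$ and $K=D|_D$. The fibers of $\pi|_D$ are connected, so $F$ is the class of an elliptic curve and $B=D/F$. We have
$$F^2=K^2=0,\qquad F\cdot K=d.$$
Since $D$ is abelian, it follows that $K$ is nef. Hence $-K_Y$ is nef. It is also $\pi$-ample, so $\lambda f-\sigma K_Y$ is ample whenever $\lambda,\sigma>0$.

From the fibration we get $\pi_1(Y)=\pi_1(B)$, $H^j(\OO_Y)=H^j(\OO_B)$ and
\begin{equation}\label{chern}
e(Y)=0,\qquad c_2(Y)\cdot f=12-d,\qquad c_2(Y)\cdot D=24\chi(\OO_Y)=0.
\end{equation}
The group $H^2(Y,\Z)$ is torsion free and injects into $\NS(D)$. We call its image $N$ the \emph{lattice of the cap}. It is spanned over $\Q$ by $F$ and $K$.

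We will use two kinds of caps.

\begin{lem}\label{nine}
Let $F\subset D$ be an elliptic curve and $M$ a line bundle with $M\cdot F=3$. Then $D$ has a cap of degree $9$ with
$$N=\Z F\oplus\Z M,\qquad K=3M-\tfrac12(M^2)F.$$
\end{lem}

\begin{proof}
Let $q:D\to B=D/F$ be the quotient map. The line bundle $M$ embeds $D$ in the $\PP^2$-bundle $Y=\PP(q_*M)$ as a family of plane cubics. The divisor $K_Y+D$ is trivial on the fibers, so it is pulled back from $B$. It is trivial on $D$ by adjunction, and $q^*$ is injective on Picard groups. Hence $D\in|-K_Y|$. A $\PP^2$-bundle over an elliptic curve has $K_Y^3=0$. Finally, $K-3M$ is a multiple of $F$, and the multiple is determined by $K^2=0$.
\end{proof}

\begin{lem}\label{five}
Let $F,K\subset D$ be elliptic curves with $F\cdot K=5$. Then $D$ has a cap of degree $5$ with $f|_D=F$, $D|_D=K$ and $N=\Z F\oplus\Z K$.
\end{lem}

\begin{proof}
We may assume that $F$ and $K$ are subgroups. Let $P$ generate $F\cap K\simeq\Z/5$. The universal elliptic curve with a point of order five compactifies to a rational elliptic surface with singular fibers $I_5,I_5,I_1,I_1$ (\cite{Be}), and $(F,P)$ is one of its smooth fibers. The five torsion sections are disjoint $(-1)$-curves. Translation by the universal section permutes them cyclically, and does the same to the components of an $I_5$ fiber.

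Contract the five sections. We get a smooth rational surface $S$ with $K_S^2=5$, an automorphism $\gamma$ of order five, and an anticanonical curve $F\subset S$ on which $\gamma$ is translation by $P$. The images of the components of an $I_5$ fiber are five distinct $(-1)$-curves, so $\gamma$ acts nontrivially on $\Pic(S)\simeq\Z^5$. Therefore the invariant lattice has rank one and equals $\Z K_S$. In particular $S$ is a del Pezzo surface.

Let $\Z/5$ act freely on $S\times K$ by $(x,y)\mapsto(\gamma x,y-P)$, and let $Y$ be the quotient. It is an $S$-bundle over $K/\langle P\rangle$ and contains $(F\times K)/(\Z/5)=D$. As in Lemma \ref{nine}, $D$ is anticanonical. By the Leray spectral sequence, $H^2(Y,\Z)=\Z f\oplus\Z D$. On $F\times K$, both $D|_D$ and $K$ pull back to five times the class of $\{0\}\times K$. So they are equal in $\NS(D)$, and $D^3=0$.
\end{proof}

\begin{defi}\label{datum}
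A \emph{gluing datum} consists of an abelian surface $D$, two caps $Y_1,Y_2$ with classes $F_i,K_i$, and two smooth connected curves $C_1,C_2\subset D$, such that the following hold in $\NS(D)_\Q$.
\begin{enumerate}
\item $F_1\cdot F_2=1$, and $F_1,K_1,F_2,K_2$ are linearly independent.
\item $C_1+C_2=K_1+K_2$. We put $\kappa=K_1-C_1=C_2-K_2$.
\item There are positive rational numbers $\lambda_1,\sigma_1,\lambda_2,\sigma_2,g$ such that the classes $\omega_i=\lambda_iF_i+\sigma_iK_i$ satisfy
\begin{equation}\label{rel}
\omega_2-\omega_1=g\kappa.
\end{equation}
\end{enumerate}
\end{defi}

By (1), the five numbers are unique up to a common factor. Let $N_i$ be the lattice of $Y_i$. We fix the factor by requiring that $(\omega_1,\omega_2,g)$ be a primitive element of $N_1\oplus N_2\oplus\Z$.

The class $C_1+C_2=K_1+K_2$ is ample, because $K_1$ and $K_2$ are nef and not proportional. So after translating both curves by a suitable point of $D$, we may assume that the equality in (2) is a linear equivalence. Let $Z_i$ be the blow-up of $Y_i$ along $C_i$. The proper transform of $D$ is an anticanonical divisor of $Z_i$ isomorphic to $D$, and we denote it by $D$ again. Put
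$$X_0=Z_1\cup_DZ_2.$$

\begin{theorem}\label{smooth}
For every gluing datum there is a projective family $\XX\to\Delta$ over a disk, with smooth total space and central fiber $X_0$, whose general fiber $X$ is a simply connected Calabi--Yau 3-fold.
\end{theorem}

\begin{proof}
The normal bundles of $D$ in $Z_1$ and $Z_2$ are $\OO_D(K_1-C_1)$ and $\OO_D(K_2-C_2)$. They are dual to each other, so $X_0$ is d-semistable. The dualizing sheaf of $X_0$ is trivial on both components and $D$ is connected, so it is trivial.

Let $B_i=D/F_i$. Since $F_1\cdot F_2=1$, we have $D\simeq B_1\times B_2$. Thus the restriction maps
\begin{equation}\label{iso}
\begin{gathered}
H^1(\OO_{Z_1})\oplus H^1(\OO_{Z_2})\to H^1(\OO_D),\\
\Pic^0(Z_1)\times\Pic^0(Z_2)\to\Pic^0(D)
\end{gathered}
\end{equation}
are isomorphisms. As $H^2(\OO_{Z_i})=0$, the exact sequence
$$0\to\OO_{X_0}\to\OO_{Z_1}\oplus\OO_{Z_2}\to\OO_D\to0$$
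gives $H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$.

Next we show that $X_0$ is projective. Let $x_i$ be the pull-back to $Z_i$ of the ample class $\lambda_if_i-\sigma_iK_{Y_i}$, so that $x_i|_D=\omega_i$. The divisor $D$ is ample over $Y_i$, hence $x_i+\epsilon D$ is ample for small $\epsilon>0$. By \eqref{rel},
$$(x_1+gD)|_D=\omega_2,\qquad (x_2+gD)|_D=\omega_1,$$
and these classes are nef. The class $x_i+gD$ is also non-negative on curves not contained in $D$, so it is nef. By convexity,
$$L_i=2x_i+gD$$
is ample on $Z_i$. Both $L_1$ and $L_2$ restrict to $\omega_1+\omega_2$ on $D$. By \eqref{iso} we can represent them by line bundles whose restrictions to $D$ are isomorphic. These glue to an ample line bundle $L$ on $X_0$.

The smoothing theorem of \cite{KaNa} requires $H^1(\OO_{Z_i})=0$, which fails here. We use instead the logarithmic Bogomolov--Tian--Todorov theorem (\cite{CLM}, \cite{FFR}, \cite{FePe}), in the following form: a projective d-semistable simple normal crossing variety with trivial dualizing sheaf has a formal log smooth deformation over $\C[[t]]$ with its standard log structure. In our case this deformation has local equation $xy=t$ along $D$.

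Since $H^2(\OO_{X_0})=0$, the line bundle $L$ extends to the formal deformation. A high power of it embeds the deformation in a projective space and gives a $\C[[t]]$-point of a Hilbert scheme. By Artin approximation there is a convergent arc that agrees with it modulo $t^2$. Let $\XX\to\Delta$ be the corresponding family. Smoothness of the total space along $X_0$ depends only on the family modulo $t^2$. So, after shrinking $\Delta$, both $\XX$ and the fibers over $t\ne0$ are smooth. By semicontinuity $h^1(\OO_X)=h^2(\OO_X)=0$. A nowhere vanishing section of the dualizing sheaf of $X_0$ extends because $H^1(\OO_{X_0})=0$. Hence $K_X=0$.

Finally, $X$ is the union of two manifolds with boundary $U_1,U_2$, where $U_i$ is homotopy equivalent to $Z_i\setminus D$ and the common boundary $T$ is a circle bundle over $D$ (\cite{Cl}). The kernel of the surjection $\pi_1(U_i)\to\pi_1(Z_i)$ is normally generated by a small loop around $D$. A fiber of the exceptional divisor is a sphere meeting $D$ transversally in one point, so this loop is trivial. Thus $\pi_1(U_i)=\pi_1(B_i)$. The group $\pi_1(T)$ surjects onto $\pi_1(D)=\pi_1(B_1)\times\pi_1(B_2)$, and van Kampen's theorem gives $\pi_1(X)=1$.
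\end{proof}

\section{Invariants of the Calabi--Yau smoothing}

\begin{theorem}\label{inv}
Let $X$ be the Calabi--Yau 3-fold of Theorem \ref{smooth}, let $d_i$ be the degree of $Y_i$, and put $w=-\kappa^2/2$. Then $\Pic(X)=\Z H$ with $H$ ample, and
\begin{align*}
H^3&=3d_1\lambda_1\sigma_1(\sigma_1+g)+3d_2\lambda_2\sigma_2(\sigma_2+g)+g^3w,\\
H\cdot c_2(X)&=12(\lambda_1+\lambda_2)-2gw,\\
e(X)&=-C_1^2-C_2^2.
\end{align*}
\end{theorem}

To find the degree we need the second cohomology with integer coefficients.

\begin{lem}\label{htwo}
We have
$$H^2(X,\Z)\simeq\frac{\{(y_1,y_2)\in H^2(Z_1,\Z)\oplus H^2(Z_2,\Z):\ y_1|_D=y_2|_D\}}{\Z\,(D,-D)}.$$
\end{lem}

\begin{proof}
The map $H^1(Z_1,\Z)\oplus H^1(Z_2,\Z)\to H^1(D,\Z)$ is an isomorphism. So the numerator is $H^2(X_0,\Z)$, by the Mayer--Vietoris sequence.

The Clemens map $c:X\to X_0$ is a homeomorphism over $X_0\setminus D$ and an oriented circle bundle over $D$ (\cite{Cl}). Its Leray spectral sequence gives an exact sequence
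$$H^0(D,\Z)\xrightarrow{\delta}H^2(X_0,\Z)\xrightarrow{c^*}H^2(X,\Z)\to H^1(D,\Z)\xrightarrow{\delta}H^3(X_0,\Z).$$
The preimage $c^{-1}(Z_i)$ is the real oriented blow-up of $Z_i$ along $D$, and its Leray sequence is the Gysin sequence. So $\delta$ followed by restriction to $Z_i$ is the Gysin map, with opposite signs for $i=1,2$. In particular the image of the first $\delta$ is $\Z(D,-D)$.

It remains to show that the second $\delta$ is injective. Since $H^1(D,\Z)$ is torsion free, by Poincar\'e duality it is enough to show that
$$H^3(Z_1,\Q)\oplus H^3(Z_2,\Q)\to H^3(D,\Q)$$
is surjective. By the hard Lefschetz theorem, $H^3(D,\Q)=(\omega_1+\omega_2)\cdot H^1(D,\Q)$. The class $\omega_1+\omega_2$ extends to both components, and $H^1(D,\Q)$ is spanned by classes that extend to one of them. This gives the surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
We have $H^2(Z_i,\Z)=H^2(Y_i,\Z)\oplus\Z D$, and $D|_D$ is $\kappa$ on $Z_1$ and $-\kappa$ on $Z_2$. Write $y_i=\nu_i+k_iD$ with $\nu_i\in H^2(Y_i,\Z)=N_i$, and put $k=k_1+k_2$. Then Lemma \ref{htwo} becomes
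$$\Pic(X)=H^2(X,\Z)\simeq\{(\nu_1,\nu_2,k)\in N_1\oplus N_2\oplus\Z:\ \nu_2-\nu_1=k\kappa\}.$$
Since $N_1\cap N_2=0$, this group has rank one. It is generated by the primitive element $H=(\omega_1,\omega_2,g)$. The ample line bundle $L$ corresponds to $2H$, so $H$ is ample.

We represent $H$ by the pair $(x_1+gD,\ x_2)$, regarded as a class on $\XX$. The fiber $X$ is homologous in $\XX$ to $Z_1+Z_2$. Using \eqref{rel}, we get
$$H^3=(x_1+gD)^3+x_2^3=x_1^3+x_2^3+g(\omega_1^2+\omega_1\omega_2+\omega_2^2).$$
Here
$$x_i^3=3d_i\lambda_i\sigma_i^2,\qquad \omega_i^2=2d_i\lambda_i\sigma_i,\qquad
\omega_1\omega_2=\tfrac12(\omega_1^2+\omega_2^2)+g^2w,$$
and the first formula follows.

The normal bundle of $Z_i$ in $\XX$ is $\OO(-D)$, so $c_2(\XX)|_{Z_i}=c_2(Z_i)-D^2$. By \eqref{chern} and the formula for $c_2$ of a blow-up,
\begin{align*}
c_2(Z_i)\cdot x_i&=(12-d_i)\lambda_i+\omega_iC_i,& c_2(Z_i)\cdot D&=24\chi(\OO_{Z_i})=0,\\
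D^2\cdot x_i&=d_i\lambda_i-\omega_iC_i,& D^3&=-2w.
\end{align*}
Therefore
$$H\cdot c_2(X)=\sum_{i=1}^2\big((12-2d_i)\lambda_i+2\omega_iC_i\big)+2gw.$$
On the other hand,
$$\omega_1C_1+\omega_2C_2=\omega_1(K_1-\kappa)+\omega_2(K_2+\kappa)=d_1\lambda_1+d_2\lambda_2-2gw.$$
This gives the second formula. Finally, $e(Y_i)=e(D)=0$, so
$$e(X)=e(Z_1)+e(Z_2)-2e(D)=e(C_1)+e(C_2)=-C_1^2-C_2^2.\qedhere$$
\end{proof}

\section{Calabi--Yau 3-folds from products of elliptic curves}

Let $D=E_1\times E_2$ and $\Lambda=\Hom(E_1,E_2)$, with the notation \eqref{form}. We first give a test for a class to contain a smooth curve.

\begin{defi}
Let $C=(a,b,\eta)\in\NS(D)$ with $a,b>0$. Put $n=ab-\deg\eta=C^2/2$ and $r=\min(a,b)$. We call $C$ \emph{good} if one of the following holds.
\begin{enumerate}
\item $n=0$ and $C$ is primitive.
\item $2n>r\ge2$, and no element of $\eta+r\Lambda$ has degree $r-n$.
\end{enumerate}
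\end{defi}

Note that (2) holds automatically if $n>r\ge2$.

\begin{lem}\label{good}
A good class contains a smooth connected curve.
\end{lem}

\begin{proof}
A primitive nef class of square zero is the class of an elliptic curve. In case (2), $C$ is ample and $n\ge2$. By \cite{BiLa}, \S10.1, a general member of a complete linear system in the class $C$ is then smooth, unless there is an elliptic curve $E$ with $C\cdot E=1$.

Suppose that $E=(x,y,z)$ is such a curve. Then $x,y\ge0$ and $xy=\deg z$. By symmetry we may assume that $r=a$. From \eqref{form} we get
$$\deg(x\eta-az)=ax\,(C\cdot E)-nx^2=x(a-nx).$$
If $x=0$, then $z=0$ and $1=C\cdot E=ay$, which is impossible. So $1\le x\le a/n<2$. Hence $x=1$, and $\eta-az$ has degree $a-n$. This contradicts (2).
\end{proof}

Let $Q(x,y)=px^2+mxy+qy^2$ be a primitive positive definite integral form. Let $R$ be the quadratic order of discriminant $m^2-4pq$, and let $\mathfrak a$ be an invertible ideal in the class corresponding to $Q$. For $E_1=\C/R$ and $E_2=\C/\mathfrak a$, the group $\Lambda=\mathfrak a$ has a basis $\varphi,\psi$ with
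$$\deg(x\varphi+y\psi)=Q(x,y).$$

\begin{theorem}\label{seven}
Let $s,t,a,b$ be positive integers. Suppose that the classes
$$C_1=\big(a,\ b,\ (s+3)\varphi-t\psi\big),\qquad C_2=\big(9+p-a,\ 9+q-b,\ (t+3)\psi-s\varphi\big)$$
are good, and that the numbers
$$u=9t+3(a-p)-sp,\qquad v=9s+3(9-b)-tq$$
are positive. Put $w=(a-p)(9-b)+Q(s,-t)$. Then there is a simply connected Calabi--Yau 3-fold $X$ with Picard number one and
\begin{align*}
H^3&=s(s+3)u+t(t+3)v+w,\\
H\cdot c_2(X)&=4(u+v)-2w,\\
e(X)&=-C_1^2-C_2^2.
\end{align*}
\end{theorem}

\begin{proof}
Apply Lemma \ref{nine} to $F_1$ with $M_1=(0,3,\varphi)$, and to $F_2$ with $M_2=(3,0,\psi)$. We get caps of degree $9$ with
$$K_1=(p,9,3\varphi),\qquad K_2=(9,q,3\psi).$$
Conditions (1) and (2) of Definition \ref{datum} hold, and
$$\kappa=(p-a,\ 9-b,\ t\psi-s\varphi),\qquad \kappa^2=-2w.$$
Put
\begin{align*}
\omega_1&=sM_1+(3t+a-p)F_1=\tfrac u3F_1+\tfrac s3K_1,\\
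\omega_2&=tM_2+(3s+9-b)F_2=\tfrac v3F_2+\tfrac t3K_2.
\end{align*}
Then $\omega_i\in N_i$ and $\omega_2-\omega_1=\kappa$, and $(\omega_1,\omega_2,1)$ is primitive. By Lemma \ref{good} we have a gluing datum with $g=1$. Now apply Theorems \ref{smooth} and \ref{inv}.
\end{proof}

Table \ref{tab} lists 200 solutions. Each row fixes $(p,m,q)$ and $(s,t)$. An entry $(a,b)\,\mathbf h_{n}$ means that the pair $(a,b)$ satisfies the hypotheses of Theorem \ref{seven} and gives $H^3=\mathbf h$ and $e(X)=-2n$. Thus $h^{1,2}(X)=n+1$.

{\footnotesize
\begin{longtable}{|c|c|>{\raggedright\arraybackslash}p{9.2cm}|}
\caption{Calabi--Yau 3-folds with Picard number one from two $\PP^2$-bundles}\label{tab}\\
\hline $p,m,q$&$s,t$&$(a,b)\,\mathbf h_n$\\ \hline
\endfirsthead
\hline $p,m,q$&$s,t$&$(a,b)\,\mathbf h_n$\\ \hline
\endhead
\hline
\endfoot
$1,-1,1$&$1,1$&\x{3,7}{119}{0}\x{7,3}{247}{0}\\ \hline
$1,1,1$&$1,1$&\x{2,8}{90}{6}\x{3,6}{131}{20}\x{3,7}{117}{16}\x{4,5}{161}{24}\x{4,6}{146}{22}\x{5,4}{193}{24}\x{5,5}{177}{24}\x{6,3}{227}{20}\x{6,4}{210}{22}\x{7,3}{245}{16}\x{8,2}{282}{6}\\
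&$2,1$&\x{3,7}{229}{9}\x{4,7}{261}{13}\x{5,6}{309}{17}\x{5,7}{293}{17}\x{6,5}{359}{17}\x{6,6}{342}{19}\x{6,7}{325}{21}\x{7,3}{429}{9}\x{7,4}{411}{13}\x{7,5}{393}{17}\x{7,6}{375}{21}\\
&$2,2$&\x{4,6}{513}{10}\x{5,5}{580}{12}\x{6,4}{649}{10}\\ \hline
$1,3,3$&$1,1$&\x{1,7}{81}{8}\x{2,5}{121}{22}\x{2,6}{108}{16}\x{2,7}{95}{10}\x{3,4}{151}{24}\x{3,5}{137}{20}\x{3,6}{123}{16}\x{4,3}{183}{22}\x{4,4}{168}{20}\x{4,5}{153}{18}\x{5,2}{217}{16}\x{5,3}{201}{16}\x{5,4}{185}{16}\\
&$2,1$&\x{2,8}{174}{7}\x{3,6}{233}{19}\x{3,7}{219}{15}\x{3,8}{205}{11}\x{4,5}{281}{21}\x{4,6}{266}{19}\x{5,4}{331}{19}\x{5,5}{315}{19}\x{6,3}{383}{13}\x{6,4}{366}{15}\x{6,5}{349}{17}\\
&$3,1$&\x{3,7}{343}{14}\x{3,8}{329}{10}\x{3,9}{315}{6}\x{4,7}{399}{16}\x{5,6}{471}{18}\x{6,5}{545}{16}\x{7,3}{639}{6}\x{7,4}{621}{10}\x{7,5}{603}{14}\\
&$1,2$&\x{1,4}{255}{11}\x{4,1}{405}{5}\\
&$2,2$&\x{2,5}{438}{10}\x{3,4}{504}{12}\x{4,3}{572}{10}\\
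&$3,2$&\x{3,4}{751}{17}\x{3,5}{719}{13}\x{4,3}{843}{15}\x{4,4}{810}{13}\x{5,3}{903}{9}\\ \hline
$1,5,7$&$1,1$&\x{1,3}{115}{24}\x{2,3}{133}{14}\x{3,1}{179}{12}\x{3,2}{165}{8}\\
&$2,1$&\x{1,7}{139}{5}\x{2,5}{197}{15}\x{3,4}{245}{13}\\
&$3,1$&\x{3,6}{339}{14}\x{4,5}{411}{12}\\
&$4,1$&\x{3,7}{455}{15}\x{3,8}{441}{11}\x{4,7}{541}{13}\\
&$5,1$&\x{4,9}{679}{10}\x{5,8}{815}{12}\\
&$6,1$&\x{6,9}{1173}{11}\\
&$5,2$&\x{3,4}{1233}{9}\\
&$7,2$&\x{4,7}{1963}{5}\\ \hline
$1,7,13$&$1,1$&\x{1,1}{119}{8}\\
&$2,1$&\x{1,3}{165}{15}\\
&$5,1$&\x{3,7}{559}{12}\x{3,8}{545}{8}\\ \hline
$1,9,21$&$6,1$&\x{3,7}{649}{5}\\ \hline
$1,0,1$&$1,1$&\x{3,7}{118}{8}\x{4,6}{147}{14}\x{5,5}{178}{16}\x{6,4}{211}{14}\x{7,3}{246}{8}\\ \hline
$1,2,2$&$1,1$&\x{2,5}{125}{23}\x{2,6}{112}{17}\x{2,7}{99}{11}\x{3,5}{141}{22}\x{3,6}{127}{18}\x{4,4}{172}{23}\x{4,5}{157}{21}\x{4,6}{142}{19}\x{5,2}{221}{20}\x{5,3}{205}{20}\x{5,4}{189}{20}\x{5,5}{173}{20}\x{5,6}{157}{20}\x{6,2}{240}{13}\x{6,3}{223}{15}\\
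&$2,1$&\x{3,7}{224}{12}\x{4,6}{271}{17}\x{4,7}{256}{15}\x{5,5}{320}{18}\x{5,6}{304}{18}\x{5,7}{288}{18}\x{6,4}{371}{15}\x{6,5}{354}{17}\x{6,6}{337}{19}\x{7,3}{424}{8}\\
&$1,2$&\x{3,4}{307}{12}\x{4,3}{357}{11}\\
&$2,2$&\x{4,4}{559}{11}\\
&$3,2$&\x{4,5}{799}{7}\x{5,4}{891}{6}\\ \hline
$1,4,5$&$1,1$&\x{1,5}{98}{16}\x{2,5}{114}{12}\x{3,3}{158}{16}\x{3,4}{144}{12}\x{4,2}{191}{10}\x{5,1}{226}{0}\\
&$2,1$&\x{2,6}{192}{14}\x{2,7}{179}{8}\x{3,5}{239}{16}\x{3,6}{225}{12}\x{4,4}{288}{14}\x{5,2}{355}{8}\\
&$3,1$&\x{3,7}{334}{12}\x{4,6}{405}{14}\\
&$4,1$&\x{4,8}{536}{10}\\
&$5,1$&\x{5,9}{810}{8}\\ \hline
$1,6,10$&$1,1$&\x{2,1}{149}{7}\\
&$2,1$&\x{1,5}{152}{10}\\
&$3,1$&\x{2,5}{283}{15}\x{2,6}{270}{9}\\ \hline
$1,8,17$&$4,1$&\x{2,5}{353}{8}\\ \hline
$2,6,5$&$1,1$&\x{3,6}{96}{11}\x{4,4}{139}{15}\x{4,5}{125}{12}\\
&$2,1$&\x{5,5}{253}{14}\x{5,6}{238}{13}\x{6,5}{287}{10}\x{6,6}{271}{11}\\
&$2,2$&\x{2,5}{344}{8}\\
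&$3,2$&\x{4,5}{624}{10}\x{5,4}{715}{7}\\ \hline
$1,1,2$&$1,1$&\x{3,6}{128}{10}\x{4,5}{158}{13}\x{5,4}{190}{12}\\ \hline
$1,3,4$&$1,1$&\x{2,4}{131}{19}\x{2,5}{118}{13}\x{3,4}{148}{14}\x{4,2}{195}{13}\x{4,3}{180}{11}\\
&$2,1$&\x{2,7}{184}{4}\x{3,6}{230}{9}\x{4,5}{278}{10}\\ \hline
$1,5,8$&$1,1$&\x{1,4}{100}{8}\x{2,2}{143}{11}\\
&$2,1$&\x{2,4}{207}{12}\\ \hline
$2,3,2$&$1,1$&\x{4,7}{109}{12}\x{5,5}{153}{17}\x{5,6}{138}{16}\x{6,5}{169}{16}\x{7,4}{202}{12}\\ \hline
$2,5,4$&$1,1$&\x{4,4}{143}{17}\x{4,5}{129}{14}\x{5,4}{160}{12}\\
&$2,1$&\x{5,7}{228}{10}\x{6,6}{276}{10}\\ \hline
$1,2,3$&$1,1$&\x{3,5}{138}{12}\x{4,4}{169}{12}\x{5,3}{202}{8}\\ \hline
$1,4,6$&$1,1$&\x{1,6}{83}{0}\x{2,3}{137}{15}\x{2,4}{124}{9}\x{3,2}{169}{10}\\ \hline
$2,4,3$&$1,1$&\x{4,6}{119}{13}\x{5,5}{149}{14}\x{6,4}{181}{11}\\ \hline
$1,3,5$&$1,1$&\x{3,3}{159}{8}\\ \hline
$3,5,3$&$1,1$&\x{5,7}{101}{8}\x{6,6}{130}{10}\x{7,5}{161}{8}\\ \hline
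$2,1,2$&$1,1$&\x{5,6}{140}{0}\x{6,5}{171}{0}\\ \hline
$4,7,4$&$1,1$&\x{5,8}{66}{0}\x{8,5}{153}{0}\\
\end{longtable}}

\begin{remark}[for Table \ref{tab}]\

\begin{enumerate}
\item Each entry is checked by substitution. In the test for goodness, only elements of $\Lambda$ of degree at most four have to be considered.
\item For example, take $(p,m,q)=(1,5,7)$, $(s,t)=(7,2)$ and $(a,b)=(4,7)$. The class $C_1=(4,7,10\varphi-2\psi)$ is primitive of square zero. The class $C_2=(6,9,5\psi-7\varphi)$ has $n=5$ and $r=6$. The elements of degree one are $\pm\varphi$, $\pm(\psi-2\varphi)$ and $\pm(\psi-3\varphi)$, and none is congruent to $5\psi-7\varphi$ modulo $6$. So both classes are good. We have $(u,v,w)=(20,55,13)$, and the invariants are $(1963,274,-10)$.
\item The table is not a complete list of solutions. We do not claim that every entry of small degree is absent from the earlier literature.
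\end{enumerate}
\end{remark}

Larger degrees come from caps of degree five.

\begin{theorem}\label{large}
There are simply connected Calabi--Yau 3-folds with Picard number one and
$$(H^3,\ H\cdot c_2(X),\ e(X))=(3681,318,0)\quad\text{and}\quad(4715,242,0).$$
\end{theorem}

\begin{proof}
Let $E_1=E_2=\C/\Z[i]$, so that $\Lambda=\Z[i]$ and $\deg z=|z|^2$. Take $K_1=(1,5,2+i)$ and one of the following two columns.
$$\begin{array}{|c|c|c|}
\hline
K_2&(5,1,1+2i)&(5,5,3+4i)\\
C_1&(4,1,2)&(2,5,3+i)\\
C_2&(2,5,1+3i)&(4,5,2+4i)\\ \hline
\kappa&(-3,4,i)&(-1,0,-1)\\
\omega_1&18F_1+K_1&6F_1+4K_1\\
\omega_2&15F_2+2K_2&15F_2+K_2\\
g,\ w&3,\ 13&5,\ 1\\ \hline
\end{array}$$
The classes $K_1,K_2,C_1,C_2$ are primitive, nef and of square zero, so they are classes of elliptic curves. Since $K_1\cdot F_1=K_2\cdot F_2=5$, Lemma \ref{five} gives two caps. In both columns $F_1,K_1,F_2,K_2$ are independent, $C_1+C_2=K_1+K_2$ and $\omega_2-\omega_1=g\kappa$. One of the coefficients $\sigma_i$ equals $1$, so $(\omega_1,\omega_2,g)$ is primitive. Theorem \ref{inv} gives
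$$H^3=1080+2250+351=3681,\qquad H\cdot c_2(X)=396-78=318$$
for the first column, and
$$H^3=3240+1350+125=4715,\qquad H\cdot c_2(X)=252-10=242$$
for the second. In both cases $e(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The degree is the absolute value of the cube of a generator of $H^2(X,\Z)$, so the pair $(H^3,e(X))$ is a homotopy invariant. The 200 pairs in Table \ref{tab} and the two in Theorem \ref{large} are all different.
\end{proof}

We close by comparing our examples with double coverings.

\begin{prop}\label{nocover}
A Calabi--Yau 3-fold with $\Pic(X)=\Z H$ and $H^3>128$ has no involution that fixes a surface pointwise. This applies to $174$ of the $202$ examples above.
\end{prop}

\begin{proof}
Such an involution acts by $-1$ on the holomorphic 3-form. So its fixed locus consists of a smooth surface $S\in|lH|$, with $l\ge1$, and isolated points. The quotient $V$ has only singularities of type $\frac12(1,1,1)$, and $-K_V$ pulls back to $S$. Thus $V$ is a $\Q$-factorial terminal Fano 3-fold with Picard number one. Such a 3-fold has $-K_V^3\le64$. This is classical if $V$ is smooth, and otherwise $-K_V^3\le125/2$ by \cite{Pro}. Hence $l^3H^3=-2K_V^3\le128$.
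\end{proof}

We do not know mirror partners for these 3-folds. If they exist, the correspondence of \cite{EnSt} predicts a Picard--Fuchs equation of order four for each of the 202 sets of invariants.

\end{document}
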